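\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\S}{\mathcal S}
\renewcommand{\O}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\res}{{\rm res}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Sym}{{\rm Sym}}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Quantum vertex algebras of Zamolodchikov-Faddeev type
and classical $r$-matrices}
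\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Karel and Li proved that, for certain diagonal $\S(0)$, the weak
quantum vertex algebra $V(H,\S)$ is either zero or irreducible. We
prove that it is nonzero exactly when $\log(\S(x)\S(0)^{-1})$ is a
classical $r$-matrix for an orthosymplectic color Lie algebra, and
that this $r$-matrix lies in a solvable subalgebra. For nondegenerate
bilinear forms we also extend their dichotomy, with an exact
criterion, to every $\S(x)$, poles allowed. For degenerate forms we
give a criterion when $\S(x)$ has no pole, and we show that with a
simple pole the problem is undecidable.
\end{abstract}

\section{Introduction}

Quantum vertex algebras over $\C$ were introduced by Li \cite{li1},
following Etingof and Kazhdan's theory of quantum vertex operator
algebras \cite{ek5}. A basic family of examples comes from the
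exchange relations of Zamolodchikov-Faddeev algebras (\cite{zz},
\cite{fa}). Let $H$ be a finite-dimensional vector space with a
bilinear form $\<\cdot,\cdot\>$ and let $\S(x)\in\End(H\otimes
H)((x))$. An {\em $(H,\S)$-module} \cite{li2} is a vector space $W$
with fields $a(x)=\sum_{m\in\Z}a(m)x^{-m-1}\in\Hom(W,W((x)))$,
depending linearly on $a\in H$, such that
\begin{equation}\label{e-zf}
a(x_1)b(x_2)-\sum_i f_i(x_2-x_1)b^{(i)}(x_2)a^{(i)}(x_1)
=\<a,b\>x_2^{-1}\delta\left(\frac{x_1}{x_2}\right),
\end{equation}
where $\S(x)(b\otimes a)=\sum_i f_i(x)\,b^{(i)}\otimes a^{(i)}$ and
$f_i(x_2-x_1)$ is expanded in nonnegative powers of $x_1$. We call
$\S(x)$ {\em regular} if it has no pole at $x=0$. In that case there
is a universal vacuum module $V(H,\S)$, which is a weak quantum vertex
algebra. Being defined by generators and relations, it may be zero.

Karel and Li \cite{kl} studied the following situation. Let
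${\bf Q}(x)=(q_{ij}(x))$ be an $l\times l$ matrix over $\C[[x]]$ with
$q_{ij}(x)q_{ji}(-x)=1$. Let $H$ have a basis $u^{(i)},v^{(i)}$
$(1\le i\le l)$ whose only nonzero pairings are
$\<u^{(i)},v^{(i)}\>=1$ and $\<v^{(i)},u^{(i)}\>=-q_{ii}(0)$. Let
$\S_{{\bf Q}(x)}$ multiply $u^{(i)}\otimes u^{(j)}$ and
$v^{(i)}\otimes v^{(j)}$ by $q_{ji}(x)$, and multiply
$u^{(i)}\otimes v^{(j)}$ and $v^{(i)}\otimes u^{(j)}$ by
$q_{ji}(x)^{-1}$. The associated algebra is denoted by
$V_{{\bf Q}(x)}$. Their main theorem (\cite{kl}, Theorem 4.5) concerns
regular operators with $\S(0)=\S_{\bf Q}$ for a constant matrix
${\bf Q}$. It states that $V(H,\S)$, if nonzero, is an irreducible
quantum vertex algebra with a normal basis.

The nonvanishing results that we know of are sufficient conditions.
They cover a family with $\S(0)=1$ \cite{li2}, and the algebras
$V_{{\bf Q}(x)}$ for which the $q_{ij}(x)$ factorize suitably
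(\cite{kl}, Theorem 4.9, and \cite{li3}, Section 4). A general method
for deforming vertex algebras by vertex bialgebras was developed in
\cite{jklt}.

In this paper we determine exactly when $V(H,\S)$ is nonzero. Suppose
that the form is nondegenerate and that $\S(0)$ is diagonal and
compatible with it, as in \cite{kl}. These data define an
orthosymplectic color Lie algebra $\g$, which is $\mathfrak{sp}(H)$
for $\S(0)=1$ and $\mathfrak{so}(H)$ for $\S(0)=-1$. Our main result
(Theorem \ref{t-main}) is that $V(H,\S)\ne0$ if and only if
$$\S(x)=e^{r(x)}\S(0),$$
where $r(x)\in x(\g\otimes\g)[[x]]$ is a unitary solution, of color
degree zero, of the {\em classical} Yang-Baxter equation. No
deformation parameter and no correction terms occur. Moreover, $r(x)$
always lies in the tensor square of a solvable subalgebra. It follows
that for generic ${\bf Q}$ the algebras $V_{{\bf Q}(x)}$ are the only
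nonzero ones, whereas for $\S(0)=1$ there are others, including
nonabelian elliptic ones.

We also remove the hypotheses on $\S(x)$ and on the form. For a
nondegenerate form and arbitrary $\S(x)$, a nonzero module exists
exactly when $\S(x)$ is regular and satisfies four explicit
identities, and then $V(H,\S)$ is an irreducible quantum vertex
algebra of PBW type (Theorem \ref{t-general}). For an arbitrary form
and regular $\S(x)$, the question reduces to the quotient of $H$ by
the radical (Theorem \ref{t-degenerate}). In the remaining case, with
a degenerate form and a pole, it is algorithmically undecidable
(Proposition \ref{p-undecidable}). We do not solve the four identities
for nondiagonal $\S(0)$. Example \ref{ex-osp} shows that the
description by classical $r$-matrices fails there.

Several ideas come from earlier work. The use of a filtration to pass
from $\S(0)$ to $\S(x)$ is due to Karel and Li. The constant case is
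close to the theory of Weyl algebras in symmetric tensor categories
(see \cite{et}). Our equations for correlation functions are formal
analogues of the form factor axioms \cite{sm}. Classical $r$-matrices
in associative algebras can always be quantized formally \cite{ek1},
which suggested one direction of Theorem \ref{t-exp}, though our proof
does not use that result.

Section 2 treats arbitrary $(H,\S)$-modules. Section 3 compares the
classical and quantum Yang-Baxter equations. Section 4 contains the
main theorems and examples.

\section{Some results for general $(H,\S)$-modules}

In this section we find necessary conditions for a nonzero module to
exist, construct a module when they hold, and determine the structure
of vacuum modules.

An $(H,\S)$-module is a {\em vacuum module} if it is generated by a
vector ${\bf 1}$ with $a(m){\bf 1}=0$ for $a\in H$, $m\ge0$.

\begin{rem}\label{r-known}
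We need two facts about quantum vertex algebras. First, for regular
$\S(x)$ there is a universal vacuum module $V(H,\S)$, and it has a
unique weak quantum vertex algebra structure with vacuum vector
${\bf 1}$ and $Y(a(-1){\bf 1},x)=a(x)$ (\cite{li2}; see \cite{kl},
Proposition 4.2). Second, a weak quantum vertex algebra of countable
dimension which is irreducible as a module over itself is
nondegenerate, and is a quantum vertex algebra in a unique way
(\cite{li1}, \cite{li2}; see \cite{kl}, Remarks 2.1 and 2.2). It is
then called an {\em irreducible quantum vertex algebra}.
\end{rem}

Write $\beta:H\otimes H\to\C$ for the form and $P$ for the flip of
$H\otimes H$. Set
$$\sigma(x)=\S(-x)P,\qquad x_{ij}=x_i-x_j,\qquad
\Delta=\prod_{1\le i<j\le n}x_{ij}.$$
A subscript $p$ on $\sigma$ or $\beta$ means that the map acts on the
tensor factors $p,p+1$. For a module $W$, let $Z(x_1,\dots,x_n)$ send
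$a_1\otimes\cdots\otimes a_n$ to $a_1(x_1)\cdots a_n(x_n)$. Then
(\ref{e-zf}) reads
\begin{equation}\label{e-rel}
Z(x_1,x_2)-Z(x_2,x_1)\sigma(-x_2+x_1)
=x_2^{-1}\delta\left(\frac{x_1}{x_2}\right)\beta.
\end{equation}

\begin{de}
We call $\S(x)$ {\em admissible} if it is regular and
\begin{align}
\sigma(-x)\sigma(x)&=1,\label{a1}\\
\sigma_1(x_{23})\sigma_2(x_{13})\sigma_1(x_{12})
&=\sigma_2(x_{12})\sigma_1(x_{13})\sigma_2(x_{23}),\label{a2}\\
\beta_2\sigma_1(x)&=\beta_1\sigma_2(-x),\label{a3}\\
\beta\sigma(0)&=-\beta.\label{a4}
\end{align}
\end{de}

These identities express unitarity, the quantum Yang-Baxter equation,
crossing symmetry (an equality of maps $H^{\otimes3}\to H$), and skew
symmetry of the form. If $\S(x)$ is admissible, so is the constant
operator $\S(0)$.

For a vector space $M$, set
$M((x_1,\dots,x_n))=M[[x_1,\dots,x_n]][x_1^{-1},\dots,x_n^{-1}]$. If
$F$ has at most a simple pole along $x_i=x_j$, set
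$\res_{ij}F=(x_{ij}F)|_{x_i=x_j}$.

\begin{lem}\label{l-corr}
Let $W$ be an $(H,\S)$-module, let $w\in W$, and set
$W_n=\Hom(H^{\otimes n},W)$. Then $Z(x_1,\dots,x_n)w$ is the expansion
in $W_n((x_1))\cdots((x_n))$ of an element
$F_n\in\Delta^{-1}W_n((x_1,\dots,x_n))$, and
\begin{align}
F_n(\dots,x_p,x_{p+1},\dots)
&=F_n(\dots,x_{p+1},x_p,\dots)\sigma_p(x_{p,p+1}),\label{e-exch}\\
\res_{p,p+1}F_n
&=F_{n-2}(x_1,\dots,x_{p-1},x_{p+2},\dots,x_n)\beta_p.\label{e-res}
\end{align}
\end{lem}

\begin{proof}
Choose $k\ge1$ with $x^k\sigma(x)$ regular. Using (\ref{e-rel})
multiplied by $x_{12}^k$, we can move any $x_i$ to the last place in
$\Delta^kZ(x_1,\dots,x_n)w$. Hence the powers of each $x_i$ in this
series are bounded below. This gives $F_n$, with denominator
$\Delta^k$, and (\ref{e-exch}).

For $w'\in W$, the series $G=x_{12}Z(x_1,x_2)w'$ lies in both
$W_2((x_1))((x_2))$ and $W_2((x_2))((x_1))$ by (\ref{e-rel}), hence in
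$W_2((x_1,x_2))$. The two terms on the left of (\ref{e-rel}), applied
to $w'$, are the two expansions of $G/x_{12}$. Their difference is
$x_2^{-1}\delta(x_1/x_2)G$, so $G(x_2,x_2)=\beta w'$.

Consequently $T=x_{p,p+1}Z(x_1,\dots,x_n)w$ lies in
$$W_n((x_1))\cdots((x_p,x_{p+1}))\cdots((x_n)).$$
On this space multiplication by $x_{p,p+1}$ is injective and the
substitution $x_p=x_{p+1}$ is defined. The substitution sends $T$ to
the expansion of the right side of (\ref{e-res}). Suppose that
$x_{p,p+1}^m(\Delta/x_{p,p+1})^kT$ lies in $W_n((x_1,\dots,x_n))$ with
$m\ge1$. It vanishes at $x_p=x_{p+1}$, so it is divisible by
$x_{p,p+1}$ in that space, and $m$ can be lowered by one. Thus the
pole of $F_n$ along $x_p=x_{p+1}$ is at most simple, and (\ref{e-res})
holds. Finally, (\ref{e-exch}) makes any $x_i,x_j$ adjacent at the
cost of factors with no pole along $x_i=x_j$. So all these poles are
at most simple.
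\end{proof}

Let $K_l=\{a\mid\<a,H\>=0\}$ and $K_r=\{a\mid\<H,a\>=0\}$, and let
$\pi_l,\pi_r$ be the projections of $H$ onto $H/K_l$ and $H/K_r$.

\begin{prop}\label{p-nec}
Assume that there is a nonzero $(H,\S)$-module.

(a) If $\beta$ is nondegenerate, then $\S(x)$ is regular.

(b) If $\S(x)$ is regular, then $K_l=K_r$, and $\S(x)$ induces an
admissible operator for $H/K_l$ with the induced form.
\end{prop}

\begin{proof}
Fix $w\ne0$ in Lemma \ref{l-corr}. Consider linear maps $T$ into
$H^{\otimes n}$ whose entries are power series in variables $x_i$,
divided by products of their differences. Call $T$ {\em null} if
$$F_{a+n+b}(y_1,\dots,y_a,x_1,\dots,x_n,z_1,\dots,z_b)
(1^{\otimes a}\otimes T\otimes1^{\otimes b})=0$$
for all $a,b\ge0$, where the $y_i,z_i$ are new variables. For $a+b=n$,
take residues successively at $y_a=x_1,\ y_{a-1}=x_2,\dots$ and at
$x_n=z_1,\ x_{n-1}=z_2,\dots$. By (\ref{e-res}), a null map satisfies
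\begin{equation}\label{e-null}
(\pi_r^{\otimes a}\otimes\pi_l^{\otimes b})T=0\qquad(a+b=n).
\end{equation}

Up to renaming variables, the difference of the two sides of each of
(\ref{a1}), (\ref{a2}), (\ref{a3}) is null. For the first two this
follows from (\ref{e-exch}). For the third, make $x_1,x_3$ adjacent in
the two possible ways. At $x_1=x_3$ this gives
\begin{equation}\label{e-13}
\res_{13}F_3=F_1(x_2)\beta_2\sigma_1(x_{12})
=F_1(x_2)\beta_1\sigma_2(x_{23}),
\end{equation}
and the same computation works with further variables on both sides.

(a) By (\ref{e-res}), the function
$F_3-F_1(x_3)\beta_1/x_{12}-F_1(x_1)\beta_2/x_{23}$ has no pole along
$x_1=x_2$ or $x_2=x_3$, so it lies in $x_{13}^{-1}W_3((x_1,x_2,x_3))$.
Hence (\ref{e-13}) has no pole along $x_2=x_3$. If $\sigma(x)$ had a
pole with leading coefficient $T\ne0$, we would get
$Z(x_2)\beta_1(1\otimes T)=0$ on every vector of the module. Then
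$\beta_1(1\otimes T)$ would be null, hence zero by (\ref{e-null}).
This contradicts the nondegeneracy of $\beta$.

(b) Taking the residue of (\ref{e-exch}) for $n=2$ gives (\ref{a4}).
By (\ref{e-null}), the identity (\ref{a3}) holds modulo $K_l\cap K_r$.
Therefore on $H^{\otimes4}$ we have
$$\beta\beta_2\sigma_1(x)=(\beta\otimes\beta)\sigma_2(-x)
=\beta\beta_2\sigma_3(x).$$
The outer expressions show that this functional kills $a\otimes
b\otimes c\otimes d$ if $c$ or $d$ is in $K_r$, or if $a$ or $b$ is in
$K_l$. The first expression now shows that
$(\pi_l\otimes\pi_l)\sigma(x)$ factors through $\pi_l\otimes\pi_l$, so
$\S(x)$ descends to $H/K_l$. The second shows that
$(\pi_r\otimes\pi_l)\sigma(0)=\eta(\pi_l\otimes\pi_r)$ for some linear
map $\eta$. By (\ref{e-null}) applied to (\ref{a1}),
$$\eta(\pi_l\otimes\pi_r)\sigma(0)=(\pi_r\otimes\pi_l)\sigma(0)^2
=\pi_r\otimes\pi_l.$$
So $\eta$ is surjective, and hence bijective by dimension. It follows
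that $(\pi_l\otimes\pi_r)\sigma(0)$ kills $K_r\otimes H+H\otimes K_l$,
and then so does $\beta=-\beta\sigma(0)$. Thus $K_l=K_r$. Now
(\ref{e-null}) gives (\ref{a1})--(\ref{a3}) on the quotient.
\end{proof}

For the converse we need functions with prescribed residues. Set
$\O=\C[[x_1,\dots,x_n]]$, and let $\Delta_{ij}$ be the product of the
factors of $\Delta$ involving neither $x_i$ nor $x_j$.

\begin{lem}\label{l-glue}
Let $\rho_{ij}\in\Delta_{ij}^{-1}(\O/(x_{ij}))$ for $i<j$. Assume that
$\res_{kl}\rho_{ij}=\res_{ij}\rho_{kl}$ whenever $\{i,j\}$ and
$\{k,l\}$ are disjoint. Then there is $F\in\Delta^{-1}\O$ with
$\res_{ij}F=\rho_{ij}$ for all $i<j$.
\end{lem}

\begin{proof}
The family $(\Delta/x_{ij})\rho_{ij}$ is an element $u/d$ of the total
ring of fractions of $\O/(\Delta)$, where $u,d\in\O$ and $d$ is prime
to $\Delta$. We must show $u\in(d,\Delta)$. As $\O$ is Cohen-Macaulay,
every associated prime of this ideal has height two (the unmixedness
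theorem; \cite{ma}, Theorem 17.6). So it suffices, for each prime $\p$
of height two, to find $F\in\Delta^{-1}\O_\p$ with the required
residues for those $x_{ij}$ that lie in $\p$.

These $x_{ij}$ span a space of dimension at most two. If together they
involve at most three indices, their $\Delta_{ij}$ are units in
$\O_\p$. We then lift each $\rho_{ij}$ to $\tilde\rho_{ij}\in\O_\p$
and take $F=\sum\tilde\rho_{ij}/x_{ij}$. Otherwise there are just two
of them, $x_{ij}$ and $x_{kl}$, with disjoint indices. By assumption
$x_{kl}\rho_{ij}$ and $x_{ij}\rho_{kl}$ agree modulo
$(x_{ij},x_{kl})$. They therefore have a common lift $G\in\O_\p$, and
we take $F=G/(x_{ij}x_{kl})$.
\end{proof}

\begin{prop}\label{p-exist}
If $\S(x)$ is admissible, there is a nonzero vacuum $(H,\S)$-module.
\end{prop}

\begin{proof}
We first construct $F_n\in\Delta^{-1}(H^{\otimes n})^*\otimes\O$
satisfying (\ref{e-exch}) and (\ref{e-res}), by induction starting
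from $F_0=1$, $F_1=0$.

Let $J,L$ be orderings of $\{1,\dots,n\}$. If $L$ arises from $J$ by
exchanging the entries $i,j$ in places $p,p+1$, set
$\sigma_{LJ}=\sigma_p(x_{ij})$. By (\ref{a1}), (\ref{a2}) and the
Coxeter presentation of $S_n$, this extends uniquely to all pairs of
orderings so that $\sigma_{ML}\sigma_{LJ}=\sigma_{MJ}$. Let
$I=(1,\dots,n)$, and let $x_J$ be the list of variables in the order
$J$. For $i\ne j$, choose $J$ with $i,j$ in places $p,p+1$ and set
$$\rho_{ij}=F_{n-2}(x_{J\setminus\{i,j\}})\,\beta_p\,
\sigma_{JI}\big|_{x_i=x_j}.$$
This is independent of $J$. Indeed, exchanging two other adjacent
entries has no effect by (\ref{e-exch}) for $F_{n-2}$. Moving an entry
past the pair $i,j$ has no effect because (\ref{a1}) and (\ref{a3})
give
\begin{equation}\label{e-cross}
\beta_2\sigma_1(x)\sigma_2(x)=\beta_1.
\end{equation}
By (\ref{a4}), $\rho_{ji}=-\rho_{ij}$. Taking $J=(i,j,k,l,\dots)$ and
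using (\ref{e-res}) for $F_{n-2}$, we get
$\res_{kl}\rho_{ij}=\res_{ij}\rho_{kl}$. Lemma \ref{l-glue}, applied
to each coordinate, gives $F$ with residues $\rho_{ij}$. Since
$\sigma_{LJ}\sigma_{JI}=\sigma_{LI}$, every $F(x_J)\sigma_{JI}$ has
the same residues. Hence $F_n=\frac1{n!}\sum_JF(x_J)\sigma_{JI}$
satisfies both (\ref{e-exch}) and (\ref{e-res}).

Let $\mathcal T$ be the tensor algebra of $H\otimes\C[t,t^{-1}]$, with
$a(m)=a\otimes t^m$. Define $f\in\mathcal T^*$ by letting
$f(Z(x_1,\dots,x_n))$ be the expansion of $F_n$ over
$\C((x_1))\cdots((x_n))$. The left module
$W=\mathcal T/\{y\mid f(\mathcal Ty)=0\}$ is nonzero, as $f(1)=1$.
Every monomial in the expansion of $F_n$ has total degree at least
$-\binom k2$ in the last $k$ variables, whatever $n$ is. Hence each
vector of $W$ is killed by $a(m)$ for large $m$, and the class of $1$
is killed for $m\ge0$. The expansions of $F_n$ for two orderings that
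differ by exchanging $x_p,x_{p+1}$ differ by
$x_{p+1}^{-1}\delta(x_p/x_{p+1})$ times the expansion of
$\res_{p,p+1}F_n$. By (\ref{e-exch}) and (\ref{e-res}), this says that
(\ref{e-rel}) holds on $W$.
\end{proof}

Now let $\S(x)$ be admissible and set $\tau=\sigma(0)$. Write
$\tau(a\otimes b)=\sum b'\otimes a'$, and let
$U=H\otimes t^{-1}\C[t^{-1}]$. The rule
$a(m)\otimes b(n)\mapsto\sum b'(n)\otimes a'(m)$, again denoted by
$\tau$, defines an action of $S_k$ on $U^{\otimes k}$. Let
$\Sym_\tau(U)$ be the direct sum of the spaces of coinvariants, which
we identify with the invariants by averaging.

Give $a(m)$ the weight $-m-\frac12$. For a vacuum module $V$ and
$d\in\frac12\Z$, let $\F_d$ be the span of the vectors
$a_1(m_1)\cdots a_k(m_k){\bf 1}$ of total weight at most $d$. Set
$\Gr V=\bigoplus_d\F_d/\F_{d-1/2}$.

\begin{prop}\label{p-irred}
Let $\beta$ be nondegenerate and $\S(x)$ admissible. Every nonzero
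vacuum $(H,\S)$-module $V$ is irreducible. Furthermore, $\Gr V$ is a
nonzero vacuum $(H,\S(0))$-module, and the natural map
$\mu:\Sym_\tau(U)\to\Gr V$ is bijective.
\end{prop}

\begin{proof}
On any vector, (\ref{e-rel}) expresses
$$a(m)b(n)-\sum b'(n)a'(m)-\<a,b\>\delta_{m+n+1,0}$$
as a finite sum of terms $b''(n+j)a''(m+i)$ with $i,j\ge0$, $i+j>0$.
Moving a nonnegative mode to the right, we can therefore rewrite any
monomial vector containing one as a sum of shorter ones of no greater
weight. So $\F_d$ is spanned by monomials in negative modes of weight
at most $d$. In particular, $\F_d=0$ for $d<0$ and $\F_0=\C{\bf 1}$.
The same relation shows that $\Gr V$ is a nonzero vacuum
$(H,\S(0))$-module and that $\mu$ is well defined and onto.

For $a\in H$ and $m\ge0$, define $\lambda\in U^*$ by
$\lambda(b(n))=\<a,b\>\delta_{m+n+1,0}$. Repeated use of (\ref{a3})
gives $\beta_j\tau_{j-1}\cdots\tau_1=\beta_1\tau_2\cdots\tau_j$. Hence
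for invariant $u\in U^{\otimes k}$,
$$a(m)\mu(u)=\sum_{j=1}^k
\mu\big((\lambda\otimes1)\tau_1\cdots\tau_{j-1}u\big)
=k\,\mu\big((\lambda\otimes1)u\big),$$
and $(\lambda\otimes1)u$ is again invariant. These functionals
$\lambda$ separate the points of $U$. So if $u\in\Sym_\tau(U)$ is
nonzero with top tensor degree $k$, some product of $k$ nonnegative
modes sends $\mu(u)$ to a nonzero multiple of the vacuum vector. Thus
$\mu$ is injective.

Finally, let $v\in\F_d\setminus\F_{d-1/2}$. The product just found for
the class of $v$ has weight $-d$, so it sends $v$ to a nonzero element
of $\F_0=\C{\bf 1}$. Hence $V$ is irreducible.
\end{proof}

\begin{rem}
In \cite{kl} the mode $a(m)$ has weight $-m$. With that convention the
delta-function term has lower weight than the quadratic terms and
vanishes in the associated graded space. The shift by $\frac12$ is
needed to identify that space with $V(H,\S(0))$.
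\end{rem}

\section{Color Lie algebras and the two Yang-Baxter equations}

In this section $\beta$ is nondegenerate, $\S(x)$ is regular, and
$\S(0)$ is admissible and {\em diagonal}. The latter means that $H$
has a basis $e_1,\dots,e_d$ for which $\tau=\sigma(0)$ is given by
$\tau(e_i\otimes e_j)=\chi_{ij}e_j\otimes e_i$.

By (\ref{a1}), $\chi_{ij}\chi_{ji}=1$. Extend $(\chi_{ij})$ to a
bicharacter $\chi$ of $\Z^d$, and let $\Gamma$ be the quotient of
$\Z^d$ by the radical of $\chi$. Then $H$ is $\Gamma$-graded, and
(\ref{a3}) for $\tau$ says that $\beta$ has degree zero. We work in
the symmetric tensor category of $\Gamma$-graded spaces, with symmetry
$a\otimes b\mapsto\chi(a,b)b\otimes a$. Here homogeneous vectors stand
for their degrees.

Set $E=\End H$. We identify $E^{\otimes n}$ with $\End(H^{\otimes n})$
by the rule $(y\otimes z)(a\otimes b)=\chi(z,a)ya\otimes zb$. For
$T\in E^{\otimes n}$ of total degree zero, $T^{i_1\cdots i_n}$ denotes
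its copy in the factors labelled $i_1,\dots,i_n$ of a larger tensor
power, formed using the symmetry. Copies with disjoint labels commute.

\begin{de}
Let $\g\subset E$ be the span of the homogeneous $y$ such that
$$\<ya,b\>+\chi(y,a)\<a,yb\>=0$$
for all homogeneous $a,b$. It is a color Lie algebra with bracket
$yz-\chi(y,z)zy$. A {\em classical $r$-matrix} for $\g$ is a series
$r(x)\in(\g\otimes\g)[[x]]$, with coefficients of total degree zero,
such that $r^{21}(-x)=-r(x)$ and
\begin{equation}\label{e-cybe}
[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0.
\end{equation}
When no argument is shown, $r^{ij}$ means $r^{ij}(x_i-x_j)$.
\end{de}

\begin{lem}\label{l-degree}
If $\sigma(x)$ satisfies (\ref{a2}), all its coefficients have degree
zero.
\end{lem}

\begin{proof}
Otherwise let $n\ge1$ be least such that the coefficient of $x^n$ has
a component $T\ne0$ of some degree $\gamma\ne0$. Setting $x_3=x_1$ in
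(\ref{a2}) gives
$\sigma_1(-x)\tau_2\sigma_1(x)=\sigma_2(x)\tau_1\sigma_2(-x)$. Take
the component of degree $\gamma$ in the coefficient of $x^n$. On a
product $a\otimes b\otimes c$ of basis vectors it yields
$$(-1)^n\chi(a,b)\big(1-\chi(a,\gamma)\big)\,T(b\otimes c)\otimes a
=\chi(b,c)\big(1-\chi(\gamma,c)\big)\,c\otimes T(a\otimes b).$$
There is a basis vector $e$ with $\chi(e,\gamma)\ne1$. Taking $a=e$
gives $T(b\otimes c)\in c\otimes H$, and taking $c=e$ gives
$T(a\otimes b)\in H\otimes a$. So $T(a\otimes b)\in\C\,b\otimes a$ for
all basis vectors $a,b$, which is impossible as $\gamma\ne0$.
\end{proof}

The next lemma holds with coefficients in any commutative
$\C$-algebra.

\begin{lem}\label{l-legs}
Let $\Phi,\Psi\in E^{\otimes n}$ have degree zero. Let $\Psi^{[i]}$ be
the copy of $\Psi$ in which every label except $i$ is replaced by a
new one. If $\Phi$ commutes with every $\Psi^{[i]}$, then $\Phi$
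commutes with $\Psi$.
\end{lem}

\begin{proof}
Form $m_i\in E^{\otimes n}$ from $\Phi\otimes\Psi$ by multiplying
corresponding factors, using the opposite product (the product
composed with the symmetry) in the first $i$ places. Then
$m_0=\Phi\Psi$ and $m_n=\Psi\Phi$. The difference $m_{i-1}-m_i$ is
obtained from $[\Phi,\Psi^{[i]}]=0$ by multiplying the remaining pairs
of factors, so it vanishes.
\end{proof}

The following is the key result of this section.

\begin{thm}\label{t-exp}
Let $r(x)\in x(E\otimes E)[[x]]$ have degree zero and satisfy
$r^{21}(-x)=-r(x)$. Then (\ref{e-cybe}) holds if and only if
\begin{equation}\label{e-qybe}
e^{r^{12}}e^{r^{13}}e^{r^{23}}=e^{r^{23}}e^{r^{13}}e^{r^{12}}.
\end{equation}
\end{thm}

\begin{proof}
As $r(0)=0$, setting $x_2=x_3$ in either equation gives
\begin{equation}\label{e-comm}
[r^{12}(x),r^{13}(x)]=0,
\end{equation}
so we may assume this. Set
$$X_1=[r^{12},r^{13}],\quad X_2=[r^{12},r^{23}],\quad
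X_3=[r^{13},r^{23}],\quad \Omega=X_1+X_2+X_3.$$
Let $\m=(x_1,x_2,x_3)$. It suffices to show that if $\Omega\equiv0$
modulo $\m^N$, with $N\ge2$, then the two sides of (\ref{e-qybe})
differ by $\Omega$ modulo $\m^{N+1}$. We therefore work modulo
$\m^{N+1}$, where $\m\Omega=0$.

We use extra tensor factors labelled $1',2',3'$, with $x_{i'}=x_i$. We
have $r^{pq}=-r^{qp}$, and $r^{pi}$ commutes with $r^{pi'}$ by
(\ref{e-comm}). Permuting $1,2,3$ permutes the $X_i$ up to a common
sign, which justifies the appeals to symmetry below. For
$\{i,j,k\}=\{1,2,3\}$ set $\theta_i=r^{i'j}+r^{i'k}$. Let $\mathcal I$
be the space of elements of degree zero in the factors $1,2,3$, with
coefficients in $\m$, that commute with $\theta_1,\theta_2,\theta_3$.

{\em Step 1: each $X_j$ lies in $\mathcal I$.} We have
\begin{equation}\label{e-theta}
[\theta_2,r^{12}]=[\theta_2,r^{23}]=0,\qquad
[\theta_2,r^{13}]=X_2^{12'3}-\Omega^{12'3}.
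\end{equation}
Both $X_2^{12'3}=[r^{12'},r^{2'3}]$ and $\Omega^{12'3}$ commute with
$r^{12}$ and $r^{23}$. So $\theta_2$ commutes with every $X_j$, and by
symmetry so do $\theta_1$ and $\theta_3$.

{\em Step 2: every $\Phi\in\mathcal I$ commutes with each $X_j$, and
with all copies of $X_j$ obtained by priming labels.} We have
$$X_2^{12'3'}=-[\theta_2,r^{2'3'}],\qquad
X_3^{12'3'}=-[\theta_3,r^{2'3'}].$$
These commute with $\Phi$. So does $\Omega^{12'3'}$, and hence so does
$X_1^{12'3'}$. By symmetry $\Phi$ commutes with every copy having
exactly one unprimed label. Now apply Lemma \ref{l-legs}.

{\em Step 3: if $L$ is the Lie algebra generated by
$r^{12},r^{13},r^{23}$, then $M=[L,L]$ is abelian.} For
$\Phi\in\mathcal I$ and $1\le p<q\le3$, Step 2 and (\ref{e-theta})
give $[\theta_2,[r^{pq},\Phi]]=[[\theta_2,r^{pq}],\Phi]=0$. By
symmetry, $[L,\mathcal I]\subset\mathcal I$. As $M$ is the ideal of
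$L$ generated by the $X_j$, Step 1 gives $M\subset\mathcal I$. The
centralizer of $\mathcal I$ in $L$ is an ideal containing the $X_j$,
so it contains $M$. Thus $M$ is abelian.

Let $A,B,C$ be the adjoint actions of $r^{12},r^{13},r^{23}$ on $M$.
They are nilpotent, they commute by Step 3, and they kill $\Omega$.

{\em Step 4: $ABX_1=ACX_2=BCX_3=0$.} By symmetry and Lemma
\ref{l-legs}, it suffices to show that $r^{1'2}$ and $r^{12'}$ commute
with $[r^{13},X_1]$. The first does, since it commutes with $r^{12}$
and $r^{13}$. For the second, set
$\Psi=[r^{12'},X_1]=[r^{2'3},X_1]$, where the equality comes from
Step 1. Since $[X_1^{12'3},X_1]=0$ by Step 2, we have
$[r^{12'},[r^{13},X_1]]=[r^{13},\Psi]$.

By Lemma \ref{l-legs} again, it remains to show that $r^{1'3}$ and
$r^{13'}$ commute with $\Psi$. The first commutes with
$r^{12'},r^{12},r^{13}$, hence with $\Psi$. For the second, Step 1
gives
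$$[r^{13'},\Psi]=[r^{2'3},[r^{13'},X_1]]=[r^{2'3},[r^{3'2},X_1]].$$
Substitute $X_1=\Omega-X_2-X_3$. The result is zero, because $r^{2'3}$
commutes with $r^{3'2}$ and $X_2$, while $r^{3'2}$ commutes with $X_3$
and $\Omega$.

{\em Step 5: comparison of the two products.} Set
$\phi(z)=(e^z-1)/z$. For $a,b\in L$ and $y\in M$, Step 3 gives
$e^abe^{-a}=b+\phi({\rm ad}\,a)[a,b]$ and
$e^{b+y}=\exp(\phi({\rm ad}\,b)y)e^b$. Hence
$$e^ae^b=\exp\big(\phi({\rm ad}\,a)\phi({\rm ad}\,b)[a,b]\big)e^be^a.$$
Using this three times, we find that the left side of (\ref{e-qybe})
is $e^D$ times the right side, where
$$D=\phi(A)\phi(B)X_1+e^B\phi(A)\phi(C)X_2+\phi(B)\phi(C)X_3.$$
The Jacobi identity reads $CX_1-BX_2+AX_3=0$. So for any power series
$G(A,B,C)$ we have $D=\sum_jg_jX_j$, with
\begin{gather*}
g_1=\phi(A)\phi(B)+CG,\qquad g_2=e^B\phi(A)\phi(C)-BG,\\
g_3=\phi(B)\phi(C)+AG.
\end{gather*}
Let $\psi(y,z)=(\phi(y)-\phi(z))/(y-z)$ and take
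\begin{align*}
G=e^B\big(&\psi(A,C)+\psi(A,-B)+\psi(C,-B)\\
&-\psi(A,0)-\psi(-B,0)-\psi(C,0)+\psi(0,0)\big).
\end{align*}
At $A=0$, $B=0$, $C=0$ this series restricts to $e^B\psi(C,-B)$,
$\psi(A,C)$, $e^B\psi(A,-B)$ respectively. As $e^B\phi(-B)=\phi(B)$,
we get $g_1=g_2$ at $A=0$, $g_1=g_3$ at $B=0$, and $g_2=g_3$ at $C=0$.

Let $\nu$ be a monomial in $A,B,C$. By these equalities and Step 4,
$\nu$ has the same coefficient in all those $g_j$ for which
$\nu X_j\ne0$. Its contribution to $D$ is therefore a multiple of
$\nu\Omega$, which is zero unless $\nu=1$. Each $g_j$ has constant
term $1$, so $D=\Omega$. As $\m\Omega=0$, the two sides of
(\ref{e-qybe}) differ by $\Omega$.
\end{proof}

\begin{prop}\label{p-solvable}
Let $r(x)$ be a classical $r$-matrix for $\g$ with $r(0)=0$. The
smallest graded subspace $\h$ with $r(x)\in(\h\otimes\h)[[x]]$ is a
solvable subalgebra.
\end{prop}

\begin{proof}
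The last two terms of (\ref{e-cybe}) have their first tensor factor in
$\h$, hence so does the first term. As $x_{12}$ and $x_{13}$ are
independent variables, $\h$ is a subalgebra.

Since $\Gamma$ is finitely generated, twisting by a $2$-cocycle turns
the symmetry $\chi$ into the super sign rule \cite{sc}. So we may
assume that $\h$ is a Lie superalgebra and $r$ is even. A
finite-dimensional complex Lie superalgebra is solvable if its even
part is (\cite{ka}, Proposition 1.3.3). The component of $r$ in
$\h_{\bar0}\otimes\h_{\bar0}$ satisfies (\ref{e-cybe}) by itself, and
its tensor factors span $\h_{\bar0}$. So we may assume that $\h$ is a
Lie algebra. If it is not solvable, we pass to a quotient and assume
that it is simple.

Let $\mathfrak l\subset\h[[x]]$ be the span of the derivatives
$(1\otimes\xi)r^{(j)}(x)$ for $\xi\in\h^*$ and $0\le j\le k$, with $k$
so large that their constant terms span $\h$. Apply
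$\partial_{x_2}^i\partial_{x_3}^j$, for $i,j\le k$, to (\ref{e-cybe})
and set $x_2=x_3=0$. This shows that the finite-dimensional space
$\mathfrak l$ is a Lie subalgebra. Let $\h_n$ consist of the
coefficients of $x^n$ in elements of $\mathfrak l\cap x^n\h[[x]]$.
Then $\h_0=\h$ and $[\h_m,\h_n]\subset\h_{m+n}$, so each $\h_n$ is an
ideal. As $r\ne0$ and $r(0)=0$, we have $\h_m=\h$ for some $m\ge1$.
Then $\h_{jm}=\h$ for all $j$, contradicting $\dim\mathfrak l<\infty$.
\end{proof}

\section{The nonzero quantum vertex algebras $V(H,\S)$}

We now combine the preceding results. We begin with a form of the
Karel-Li dichotomy that makes no assumption on $\S(x)$.

\begin{thm}\label{t-general}
Let $H$ be a finite-dimensional vector space with a nondegenerate
bilinear form, and let $\S(x)\in\End(H\otimes H)((x))$. A nonzero
$(H,\S)$-module exists if and only if $\S(x)$ is admissible. In that
case $V(H,\S)$ is the only nonzero vacuum module up to isomorphism,
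and it is an irreducible quantum vertex algebra. Furthermore,
$\Gr V(H,\S)$ is isomorphic to $V(H,\S(0))$ as an $(H,\S(0))$-module,
and to $\Sym_\tau(H\otimes t^{-1}\C[t^{-1}])$ as a graded space.
\end{thm}

\begin{proof}
The first assertion follows from Propositions \ref{p-nec} and
\ref{p-exist}. If $\S(x)$ is admissible, the universal vacuum module
is nonzero, hence irreducible by Proposition \ref{p-irred}, and so it
is the only nonzero vacuum module. The same applies to $\S(0)$. The
rest follows from Proposition \ref{p-irred} and Remark \ref{r-known}.
\end{proof}

Our main result is the following.

\begin{thm}\label{t-main}
Let $H$ be a finite-dimensional vector space with a nondegenerate
bilinear form, and let $\S(x)$ be regular with $\S(0)$ diagonal. Then
$V(H,\S)\ne0$ if and only if $\S(0)$ is admissible and
$$r(x)=\log\big(\S(x)\S(0)^{-1}\big)$$
is a classical $r$-matrix for $\g$. In that case
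$r(x)\in(\h\otimes\h)[[x]]$ for a solvable subalgebra $\h$ of $\g$,
and $V(H,\S)$ is an irreducible quantum vertex algebra. For any total
order on the modes $e_i(m)$ with $m<0$, a basis is obtained by
applying to ${\bf 1}$ the ordered monomials in which no mode with
$\chi_{ii}=-1$ is repeated.
\end{thm}

\begin{proof}
By Theorem \ref{t-general} we must decide when $\S(x)$ is admissible.
It is necessary that $\S(0)$ be admissible and, by Lemma
\ref{l-degree}, that $r(x)$ have degree zero. Assume both. Then
(\ref{a4}) holds, and $\sigma(x)=e^{r(-x)}\tau$.

Since $\sigma(-x)\sigma(x)=e^{r(x)}e^{r^{21}(-x)}$, the identity
(\ref{a1}) is equivalent to $r^{21}(-x)=-r(x)$. Given this,
$\sigma(x)=\tau e^{-r(x)}$, and (\ref{a2}) becomes
$$\tau_1\tau_2\tau_1e^{-r^{23}}e^{-r^{13}}e^{-r^{12}}
=\tau_2\tau_1\tau_2e^{-r^{12}}e^{-r^{13}}e^{-r^{23}}.$$
By Theorem \ref{t-exp} this is equivalent to (\ref{e-cybe}).

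Given these two conditions, (\ref{a3}) is equivalent to
(\ref{e-cross}). We have $\beta_2\tau_1\tau_2=\beta_1$, and
$r^{13}(x)$ commutes with $r^{23}(x)$ by (\ref{e-comm}) and unitarity.
So (\ref{e-cross}) reads $\beta_1\exp(-r^{13}(x)-r^{23}(x))=\beta_1$,
that is,
$$\beta_1\big(r^{13}(x)+r^{23}(x)\big)=0.$$
This says that $r(x)\in(\g\otimes E)[[x]]$, or by unitarity that
$r(x)\in(\g\otimes\g)[[x]]$. The criterion is proved. The remaining
assertions follow from Proposition \ref{p-solvable} and Theorem
\ref{t-general}, since the stated monomials form a basis of
$\Sym_\tau(U)$.
\end{proof}

The constant operators $\S_{\bf Q}$ are admissible, so Theorem
\ref{t-main} settles the alternative in Theorem 4.5 of \cite{kl}. In
several cases the answer can be made fully explicit.

\begin{coro}
Let $H$ be the $2l$-dimensional space described in the Introduction,
and let $\S(x)$ be regular with $\S(0)=\S_{\bf Q}$.

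(a) $V_{{\bf Q}(x)}\ne0$ for every ${\bf Q}(x)$.

(b) Suppose that no nonzero $(n_i)\in\Z^l$ satisfies
$\prod_iq_{ij}^{n_i}=1$ for all $j$. Then $V(H,\S)\ne0$ if and only if
$\S(x)=\S_{{\bf Q}(x)}$ for some ${\bf Q}(x)$.

(c) If $\S(0)=\pm1$ and $V(H,\S)\ne0$, then $\S(x)$ is triangular with
respect to some basis of $H$.

(d) Let $l=1$. Then $V(H,\S)\ne0$ if and only if
$\S(x)=q_{11}\exp(\alpha(x)\,y\otimes y)$ for some $y\in\g$ and some
odd series $\alpha(x)\in\C[[x]]$.
\end{coro}

\begin{proof}
(a) Let $h_i\in\g$ act by $1$ on $u^{(i)}$, by $-1$ on $v^{(i)}$, and
by $0$ on the other basis vectors. The $h_i$ commute, and the
operators $\S_{{\bf Q}(x)}$ correspond exactly to the unitary series
$r(x)=\sum\rho_{ij}(x)h_i\otimes h_j$ with $r(0)=0$, through
$q_{ji}(x)=q_{ji}(0)e^{\rho_{ij}(x)}$.

(b) Here $\Gamma=\Z^l$, and the basis vectors have distinct degrees
$\pm\epsilon_i$, by which we index them. The $h_i$ span $\g_0$. If
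$\gamma=a-b\ne0$ is a difference of two such degrees, $E_\gamma$ is
spanned by the matrix units $E_{a,b}$ and $E_{-b,-a}$. When these are
distinct, neither lies in $\g$. Hence $\dim\g_\gamma\le1$. For nonzero
$y_{\pm\gamma}\in\g_{\pm\gamma}$ we have $y_\gamma y_{-\gamma}e_a\ne0$
and $y_\gamma e_a=0$, so their bracket is nonzero.

Let $f_\gamma(x)$ be the coefficient of $y_\gamma\otimes y_{-\gamma}$
in $r(x)$. The component of (\ref{e-comm}) in
$\g_0\otimes\g_{-\gamma}\otimes\g_\gamma$ gives
$f_\gamma(x)f_{-\gamma}(x)=0$. By unitarity $f_{-\gamma}(x)$ is a
nonzero multiple of $f_\gamma(-x)$. So $f_\gamma=0$, and $r(x)$ is as
in (a).

(c) Here $\g$ is $\mathfrak{sp}(H)$ or $\mathfrak{so}(H)$. Apply Lie's
theorem to $\h$.

(d) Sufficiency is clear, and so is necessity for $q_{11}=-1$, where
$\dim\g=1$. For $q_{11}=1$ we have $\g=\mathfrak{sl}_2$, so
$\h\subset\C h+\C e$ with $[h,e]=e$. Write
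$$r(x)=\alpha(x)h\otimes h+f(x)e\otimes h-f(-x)h\otimes e
+\gamma(x)e\otimes e,$$
with $\alpha,\gamma$ odd. By (\ref{e-comm}),
$\alpha(x)\gamma(x)=-f(x)f(-x)$. If $\alpha=0$, then $f=0$ and we are
done. Otherwise the coefficient of $e\otimes h\otimes h$ in
(\ref{e-cybe}) shows that $f=c\alpha$ with $c\in\C$. Then
$r(x)=\alpha(x)(h+ce)\otimes(h+ce)$.
\end{proof}

Part (a) is close to the existence results of \cite{kl} and
\cite{li3}. The next example has a nonabelian $\h$.

\begin{example}
Let $H$ be symplectic of dimension at least four, and let $p,q,z$ span
a Heisenberg subalgebra of $\mathfrak{sp}(H)$, with $[p,q]=z$. For a
Weierstrass function $\wp$, set
$$u(x)=\frac{\wp(x)p+q}{\wp'(x)},\qquad
r(x)=z\otimes u(x)+u(x)\otimes z.$$
Then $u(x)$ is an odd power series. With
$(s_1,s_2,s_3)=(x_{23},x_{31},x_{12})$, the left side of
(\ref{e-cybe}) is
$$\sum_{\rm cyclic}
\frac{\wp'(s_1)\big(\wp(s_2)-\wp(s_3)\big)}
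{\wp'(s_1)\wp'(s_2)\wp'(s_3)}\;z\otimes z\otimes z.$$
It vanishes by the addition theorem, since $s_1+s_2+s_3=0$. So
$V(H,e^{r})$ is an irreducible quantum vertex algebra.
\end{example}

In Theorem \ref{t-main}, $r(x)$ can be replaced by any scalar
multiple. This fails for nondiagonal $\S(0)$, so that hypothesis
cannot be dropped.

\begin{example}\label{ex-osp}
Let $M=\C^{4|2}$ carry a nondegenerate even supersymmetric form $b$.
On $M\otimes M$, let $s$ be the super flip and let $e$ be $b$ followed
by the dual copairing. Then $e^2=2e$, $se=es=e$ and $be=2b$. The
operator $R(x)=xs-1+e$ is the orthosymplectic $R$-matrix for
superdimension two, in braid form, so it satisfies (\ref{a2})
(\cite{zz}, \cite{aacfr}). From $b_2s_1=b_1s_2$, $b_2e_1=b_1$,
$b_1e_2=b_2$ and the preceding relations we get
$$R(-x)R(x)=1-x^2,\qquad b_2R_1(x)=-b_1R_2(-x),\qquad bR(0)=b.$$
Now forget the parity and take $H=M\otimes M$, $\beta=b\otimes b$, and
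$\sigma(x)=(x^2-1)^{-1}R(x)\otimes R(x)$. Here one copy of $b$ or $R$
acts on the first factors of the two copies of $H$, and the other on
the second factors. Then $\S(x)=\sigma(-x)P$ is admissible, so
$V(H,\S)$ is an irreducible quantum vertex algebra.

Doubling $r(x)$ replaces $\sigma(x)$ by $\sigma(x)\sigma(0)\sigma(x)$,
which is proportional to $R(y)\otimes R(y)$ with $y=y(x)=2x/(1+x^2)$.
If this satisfied (\ref{a2}), so would $R(y(x))$, the possible sign
being fixed at $x_i=0$. On the tensor cube of an even isotropic plane
of $M$ we have $e_1=e_2=0$, and the two sides differ by
$\pm(y(x_{13})-y(x_{12})-y(x_{23}))(s_1-s_2)\ne0$. Hence
$V(H,e^{2r}\S(0))=0$.
\end{example}

For the rest of this section the form may be degenerate. We regard the
operator on the zero space as admissible.

\begin{thm}\label{t-degenerate}
Let $H$ be a finite-dimensional vector space with any bilinear form,
and let $\S(x)$ be regular. Then $V(H,\S)\ne0$ if and only if the left
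and right radicals of the form are the same space $K$, and $\S(x)$
induces an admissible operator $\bar\S(x)$ for $H/K$.
\end{thm}

\begin{proof}
Necessity is Proposition \ref{p-nec}(b). Conversely, Proposition
\ref{p-exist} gives a nonzero vacuum $(H/K,\bar\S)$-module, and this
is a vacuum $(H,\S)$-module on which $K$ acts by zero.
\end{proof}

Theorems \ref{t-general} and \ref{t-degenerate} leave only the case in
which the form is degenerate and $\S(x)$ has a pole. No effective
criterion exists there.

\begin{prop}\label{p-undecidable}
No algorithm decides whether a nonzero $(H,\S)$-module exists, given
the rational matrices of a bilinear form and of $\S_0,\S_1$, where
$\S(x)=\S_0+x^{-1}\S_1$. The same holds for vacuum modules.
\end{prop}

\begin{proof}
Let $G$ be a space with a finite basis, let $p_1,\dots,p_k\in G\otimes
G$ have rational coordinates, and let
$\mathcal B=T(G)/(p_1-1,\dots,p_k-1)$. Take
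$H=G\oplus\C a_1\oplus\cdots\oplus\C a_k$, with $\<a_j,a_j\>=1$ and
all other pairings of basis vectors zero. Let $\sigma(x)$ be the
identity on $G\otimes G$, let
$$\sigma(x)(a_j\otimes a_j)=a_j\otimes a_j+2x^{-1}p_j,$$
and let $\sigma(x)$ flip all other pairs of basis vectors. We claim
that a nonzero module, or vacuum module, exists exactly when
$\mathcal B\ne0$.

Let $W$ be a module and $0\ne w\in W$. By Lemma \ref{l-corr}, the
restriction of $F_n$ to $G^{\otimes n}$ is symmetric in the variables
and has no poles along the diagonals. So the $F_n(x,\dots,x)$ define a
linear map $T(G)\to W((x))$ sending $1$ to $w$. Apply (\ref{e-exch})
to $y\otimes a_j\otimes a_j\otimes y'$, with $y,y'$ monomials in
$T(G)$, and take the residue between the two $a_j$. By (\ref{e-res}),
the map kills $y(p_j-1)y'$. Hence $\mathcal B\ne0$.

Conversely, let $\mathcal B\ne0$. On
$\mathcal B\otimes\C[z_{jn}\mid1\le j\le k,\ n\ge0]$, let $g(x)$ be
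left multiplication by $g$ for $g\in G$, and let
$a_j(x)=\sum_{n\ge0}(z_{jn}x^n+x^{-n-1}\partial/\partial z_{jn})$.
Then $[a_j(x_1),a_j(x_2)]=(x_1-x_2)^{-1}-(x_2-x_1)^{-1}$, and
(\ref{e-rel}) follows. This is a nonzero vacuum module, so the claim
holds.

It remains to see that the vanishing of $\mathcal B$ is undecidable.
By the Novikov-Boone theorem (see \cite{ro}, Chapter 12), some
finitely presented group $\Pi$ has unsolvable word problem. For a word
$\omega$, adjoin to $\C[\Pi]$ generators $y,z$ with the relation
$y(\omega-1)z=1$. The resulting algebra is zero if $\omega=1$ in
$\Pi$. Otherwise $\omega-1$ has infinite rank on a countable direct
sum of copies of $\C[\Pi]$, so suitable operators $y,z$ exist there
and the algebra is nonzero. By adding generators, make all its
relations of degree at most two. Homogenize them to degree two with a
new central generator $c$ satisfying $c^2=1$. This replaces the
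algebra by a product of two copies of itself. Finally, rewrite each
homogeneous quadratic relation $p=0$ as $p+c^2=1$. The presentation
now has the form required of $\mathcal B$.
\end{proof}

\end{document}
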